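# Intersection cohomology of reductive group actions of complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a connected reductive group act with complexity one on a complete normal variety. When there is no dense orbit, we express all intersection cohomology Betti numbers through colored fans and an abelian covering of the quotient curve. For tori this gives back the formulas of Agustín Vicente, Bonala and Langlois. For other groups Prym varieties appear, so rationality no longer forces the odd groups to vanish. When there is a dense orbit, we prove that the odd groups always vanish.

## Introduction

This article concerns the intersection cohomology of complex normal varieties acted on by a connected reductive group $G$.

Fix a Borel subgroup $B\subseteq G$. The *complexity* of a $G$-variety $X$ is the transcendence degree of $\mathbb C(X)^B$. Normal $G$-varieties of complexity zero are called *spherical*, and they are described by colored fans [Kno91]. In complexity one we have $\mathbb C(X)^B=\mathbb C(Y)$ for a smooth projective curve $Y$, and two cases occur. Either the general $G$-orbits are spherical and parametrized by $Y$, or $G$ has a dense orbit. A torus action is always of the first kind.

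For tori the Betti numbers are known. Projective toric varieties are governed by Stanley's $h$-polynomial [Sta87]. Agustín Vicente and Langlois [AL18] found a formula in complexity one when $X$ is projective and $X\dashrightarrow Y$ is a morphism. They treated all complete $X$ by an algorithm in [AL21]. With Bonala they then obtained a closed formula, and showed that the odd groups vanish exactly when $X$ is rational [ABL, Theorems B and C]. For other groups, Brion and Joshua proved odd vanishing for spherical varieties [BJ01] and computed the Betti numbers of reductive varieties [BJ04].

We extend the complexity-one formula from tori to every $G$. Suppose that $X$ is complete and has no dense orbit, and let $\tilde X$ be the normalized graph of $X\dashrightarrow Y$. The formula uses the following data, constructed in 1.4 and 3.2.

- The general fiber $F$ of $\tilde X\to Y$ is spherical. The family becomes generically trivial on a Galois covering $\tilde Y\to Y$ with abelian group $\Gamma$, which acts on $F$. For a character $\chi$ of $\Gamma$, let $h_\chi$ be the Poincaré polynomial of the $\chi$-part of $IH^*(F)$. Let $r_\chi$ be the number of points of $Y$ where $\chi$ is ramified.
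- Let $R\subset Y$ be a finite set containing the branch points and the points with degenerate fiber. Each $y\in R$ determines a colored fan $\mathscr E_y$ for $G\times\mathbb G_m$, with $h$-polynomial $h(\mathscr E_y)$.
- Let $\mathscr C$ index the orbits of $F$ whose family is contracted to a single orbit of $X$. Each $\sigma\in\mathscr C$ has a codimension $c_\sigma$ in $F$ and a twisted $h$-polynomial $\ell_\sigma$.

All these polynomials lie in $\mathbb Z[t^2]$. They are computed from combinatorial data by the recursions of Section 2.

**Theorem A.** *Let $X$ be a complete normal $G$-variety of complexity one without dense orbit. Let $g$ be the genus of $Y$ and $r=\#R$. Then $P_X(t)=\sum_j\dim IH^j(X;\mathbb Q)\,t^j$ is given by*
$$
\begin{aligned}
P_X(t)={}&\big((1-r)t^2+2gt+1\big)h_1+\sum_{\chi\ne1}\big((r_\chi-r)t^2+(2g-2+r_\chi)t\big)h_\chi\\
&+\sum_{y\in R}h(\mathscr E_y)-\sum_{\sigma\in\mathscr C}t^{c_\sigma+1}\ell_\sigma .
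\end{aligned}
$$
*Moreover $h_\chi=0$ unless $\chi^2=1$. Writing $h_\chi=\sum_jh_{\chi,j}t^{2j}$, we have isomorphisms of Hodge structures*
$$IH^{2j+1}(X;\mathbb Q)\simeq\bigoplus_{\chi^2=1}H^1(\tilde Y;\mathbb Q)_\chi(-j)^{\oplus h_{\chi,j}}.$$

The sum over $\chi\neq1$ has no counterpart for tori. It produces rational $\mathrm{SL}_2$-threefolds with arbitrarily large $IH^3$ (Example 3.6). In the second case the behavior is the opposite.

**Theorem B.** *If a complete normal $G$-variety $X$ of complexity one has a dense orbit, then $IH^{2j+1}(X;\mathbb Q)=0$ for all $j$.*

The odd Betti numbers are thus determined for all complete varieties of complexity one. They vanish if and only if either there is a dense orbit, or $g=0$ and $r_\chi=2$ for every $\chi\ne1$ with $h_\chi\neq0$. We do not give a formula for the even Betti numbers when there is a dense orbit.

The proof of Theorem A follows the plan of [AL18, AL21, ABL]: first étale models of complexity zero, then the decomposition theorem for $\tilde X\to X$. Nontrivial local systems now occur at both steps. We therefore need $h$-polynomials of colored fans with twisted coefficients. We obtain them by the duality method of Kazhdan–Lusztig and Lusztig–Vogan, using the satellites of Brion and Batyrev–Moreau [BM] and results of Brion and Peyre [BP02]. Theorem B rests on Knop's description of invariant valuations [Kno93].

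Section 1 collects preliminaries, and Section 2 sets up the $h$-polynomials. Theorem A is proved in Section 3 and Theorem B in Section 4.

**Notation.** Varieties are irreducible and defined over $\mathbb C$. We put $q=t^2$. The relative interior of a cone $\sigma$ is $\sigma^\circ$. A group $H$ has identity component $H^\circ$ and unipotent radical $H_u$.

## 1. Preliminaries

### Preliminaries on $G$-varieties

**1.1.** Let $\Omega=G/H$ be spherical. Let $M$ be the lattice of weights of the $B$-eigenfunctions $f_m\in\mathbb C(\Omega)$. The $G$-invariant valuations form a cone $\mathcal V\subseteq\operatorname{Hom}(M,\mathbb Q)$, cut out by linearly independent *spherical roots*. The *colors* are the $B$-stable prime divisors of $\Omega$.

The *Luna datum* consists of $M$, $\mathcal V$ and the colors, each color $D$ being given with its stabilizer and the form $m\mapsto\operatorname{ord}_Df_m$. It determines $\Omega$ [Los09].

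Let $P$ be the stabilizer of the open $B$-orbit, and let $\kappa$ be the sum of the roots of $P_u$. The open $B$-orbit is the product of $P_u$ and a torus with character lattice $M$. The group $\operatorname{Aut}^G(\Omega)=N_G(H)/H$ embeds in $\operatorname{Hom}(M,\mathbb G_m)$ through its action on the $f_m$. Its cocharacters span $\mathcal V\cap-\mathcal V$. See [Kno91, Tim11].

**1.2.** We use three constructions. The references compute the resulting Luna data from that of $\Omega$.

(a) *Orbits* [Kno91, GH15]. A normal embedding $X(\mathscr F)$ of $\Omega$ is given by a colored fan $\mathscr F$, and its orbits $O_\sigma$ correspond to the cones $\sigma\in\mathscr F$. The eigenfunctions of $O_\sigma$ are the restrictions of the $f_m$ with $m\in M\cap\sigma^\perp$. The closure $\bar O_\sigma$ is normal. Its colored fan $\mathscr F/\sigma$ consists of the images $\tau/\sigma$ of the cones $\tau\ge\sigma$.

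(b) *Overgroups* [Kno91]. The subgroups $H'\supseteq H$ with $H'/H$ connected correspond to the colored subspaces.

(c) *Satellites* [BM, Theorems 1.1 and 1.2]. Each face $W$ of $\mathcal V$ defines a spherical homogeneous space $\Omega_W$ with lattice $M$. Its spherical roots are those of $\Omega$ that vanish on $W$. The smallest face gives $\Omega$ itself. If $\delta$ is an uncolored cone with $\delta^\circ\subseteq W^\circ$, then $\Omega_W$ is a torsor over $O_\delta$ under a torus of dimension $\dim\delta$.

**1.3.** Let $M^\circ$ be the weight lattice of $G/H^\circ$. It consists of the characters of $B$ that lie in $M_{\mathbb Q}$ and pair integrally with every color [Hof]. By 1.1, the group $H/H^\circ$ is abelian with character group
$$\Pi(\Omega)=M^\circ/M\subseteq M\otimes\mathbb Q/\mathbb Z .$$
So the simple equivariant local systems on $\Omega$ are rank-one systems $L_\psi$ with $\psi\in\Pi(\Omega)$. For $\psi=m/n$, the system $L_\psi$ is generically that of $f_m^{1/n}$. This labelling is therefore compatible with equivariant pullbacks.

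**1.4.** Let $X$ have complexity one and no dense orbit. Then $\mathbb C(X)^B$ is algebraic over $\mathbb C(X)^G$, so both fields equal $\mathbb C(Y)$.

The general orbits are isomorphic to a single spherical space $\Omega=G/H$ [AB05, Theorem 3.1]. Their $H$-fixed points form, generically over $Y$, a torsor under $\operatorname{Aut}^G(\Omega)$. This group is the product of a torus and a finite abelian group, and torsors under tori are generically trivial.

Hence there are a finite subgroup $\Gamma\subseteq\operatorname{Aut}^G(\Omega)$ and a $\Gamma$-covering $\tilde Y\to Y$ of smooth connected projective curves such that $X$ is $G$-birational to $(\tilde Y\times\Omega)/\Gamma$. Compare [Lan20, Lemma A].

### Preliminaries on intersection cohomology

**1.5.** We work with mixed Hodge modules [Sai90], with coefficients extended to a cyclotomic field that splits the finite groups involved. For a complex $\mathcal K$ on $Z$ put
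$$E(Z,\mathcal K)=\sum_{i,w}(-1)^i\dim\operatorname{gr}^W_wH^i_c(Z,\mathcal K)\,t^w .$$
This is additive over decompositions of $Z$ into locally closed subsets. We omit constant coefficients from the notation.

Let $L$ be a local system with finite monodromy on a smooth dense open subset of $Z$, placed in weight zero. We normalize the intersection complex $\mathcal I_Z(L)$ so that it extends $L$ in degree zero. We use the following standard facts.

- The sheaf $\mathcal H^i\mathcal I_Z(L)$ has weights $\le i$. For $i>0$ its support has codimension $>i$.
- If $Z$ is complete, then $IH^i(Z;L)$ is pure of weight $i$. In particular $E(Z,\mathcal I_Z)=P_Z(-t)$.
- Intersection complexes are preserved by étale pullback and finite direct image. The intersection complex of a quotient by a finite group is the invariant part of the direct image.
- Proper direct images of intersection complexes are pure, and are direct sums of shifted intersection complexes.

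**1.6.** For spherical $\Omega$ we work in the group ring of $M\otimes\mathbb Q/\mathbb Z$ over $\mathbb Q(t)$. We write $a_\psi$ for the coefficient of $[\psi]$ in $a$. We write $\operatorname{pr}_\Omega a$ for the part of $a$ supported on $\Pi(\Omega)$. Put
$$e(\Omega)=\sum_{\psi\in\Pi(\Omega)}E(\Omega,L_\psi)[\psi].$$
Complex conjugation gives $e(\Omega)_\psi=e(\Omega)_{-\psi}$. The leading term of $e(\Omega)$ is $q^{\dim\Omega}[0]$, so $e(\Omega)$ is invertible.

Suppose the cohomology sheaves of a complex $\mathcal K$ on $\Omega$ are equivariant local systems. Then $\operatorname{gr}_w^W\mathcal H^i\mathcal K=\bigoplus_\psi L_\psi\otimes V_{i,w,\psi}$ with constant Hodge structures $V_{i,w,\psi}$. Set
$$\operatorname{cl}\mathcal K=\sum(-1)^i\dim V_{i,w,\psi}\,t^w[\psi].$$
For $\varphi\in\Pi(\Omega)$ we then have
$$E(\Omega,\mathcal K\otimes L_{-\varphi})=\big(\operatorname{cl}\mathcal K\cdot e(\Omega)\big)_\varphi.\tag{1}$$
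For a complex on $X(\mathscr F)$, we denote by $\operatorname{cl}_\sigma$ the class of its restriction to $O_\sigma$.

## 2. The $h$-polynomials of colored fans

This section shows how to compute the polynomials that enter Theorem A. Let $\mathscr F$ be a colored fan, let $j:\Omega\to X(\mathscr F)$ be the open orbit, and let $d=\dim\Omega$. For $\tau\in\mathscr F$ define
$$k_\tau=\sum_{W^\circ\cap\tau^\circ\ne\emptyset}(-1)^{\dim(W\cap\tau)}e(\Omega_W),$$
where $W$ runs over faces of $\mathcal V$.

**Lemma 2.1.** *For $\psi\in\Pi(\Omega)$ we have*
$$\operatorname{cl}_\tau(j_*L_\psi)\cdot e(O_\tau)=\operatorname{pr}_{O_\tau}\big([\psi]k_\tau\big).\tag{2}$$
*Moreover*
$$q^d\,e(\Omega)(t^{-1})=\operatorname{pr}_\Omega\sum_W(-1)^{\dim W}e(\Omega_W).\tag{3}$$

*Proof.* Subdivide the cones $\tau\cap\mathcal V$ into a smooth uncolored fan. This gives an embedding $j':\Omega\to X'$ that is proper over $X(\mathscr F)$. Its boundary has simple normal crossings, and its strata are the orbits [Tim11, §29]. The preimage of $O_\tau$ is the union of the $O_\delta$ with $\delta^\circ\subseteq\tau^\circ$.

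The monodromy of $L_\psi$ around the divisors through $O_\delta$ is trivial exactly when $\psi\in(M\cap\delta^\perp)\otimes\mathbb Q/\mathbb Z$. The cohomology of a product of punctured discs then gives $\operatorname{cl}_\delta(j'_*L_\psi)=(1-q)^{\dim\delta}[\psi]$. In the other case this class is zero.

Let $\delta^\circ\subseteq W^\circ$. By 1.2(c) we have $e(\Omega_W)=(q-1)^{\dim\delta}e(O_\delta)$, because a nontrivial rank-one system on a torus has no cohomology.

Now let $\varphi\in\Pi(O_\tau)$. Proper base change and (1) give
$$E(O_\tau,j_*L_\psi\otimes L_{-\varphi})=\sum_W\ \sum_{\delta^\circ\subseteq W^\circ\cap\tau^\circ}(-1)^{\dim\delta}\,e(\Omega_W)_{\varphi-\psi}.$$
The inner sum of signs is the compactly supported Euler characteristic of the real cone $W^\circ\cap\tau^\circ$. When this cone is nonempty, it equals $(-1)^{\dim(W\cap\tau)}$. This proves (2).

For (3), take $\mathscr F$ complete and $\varphi=0$, and sum over $\tau$. The left side becomes the weight polynomial of $H^*(\Omega,L_\psi)$. By Poincaré duality this is $q^de(\Omega)_{-\psi}(t^{-1})$. On the right side, the sets $W^\circ\cap\tau^\circ$ partition $W^\circ$. ∎

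Identity (3) resembles Solomon's identity for Weyl groups, and it can likewise be solved recursively.

**Proposition 2.2.** *The following rules compute $e(\Omega)$ from the Luna datum.*

(i) *If $H\supseteq[G,G]$, then $e(\Omega)=(q-1)^d$.*

(ii) *Suppose $H$ lies in a proper parabolic subgroup $Q$. Put $L=Q/Q_u$ and $\Omega_L=Q/HQ_u$. Then*
$$e(\Omega)=q^{\,d-\dim G/Q-\dim\Omega_L}\,P_{G/Q}(t)\,e(\Omega_L).$$

(iii) *In the remaining case put $W_0=\mathcal V\cap-\mathcal V$ and*
$$\Phi=\operatorname{pr}_\Omega\sum_{W\ne W_0}(-1)^{\dim W}e(\Omega_W).$$
*Let $m$ be the order of vanishing of $\sum_\psi\Phi_\psi$ at $q=1$, and let $u=\lceil(d-m)/2\rceil$. Then $u>0$, $\kappa\in M^\circ$, $2\kappa\in M$, and*
$$e(\Omega)=\big((-1)^dq^{-u}[\kappa]-(-1)^{\dim W_0}\big)^{-1}\Phi .$$

*In particular, $e(\Omega)$ is a polynomial in $q$ supported on elements of order at most two.*

*Proof.* In case (i), $\Omega$ is a torus.

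(ii) The unipotent group $H\cap Q_u$ is connected, so $H$ and $HQ_u/Q_u$ have the same component group. The fibers of $G/H^\circ\to G/H^\circ Q_u$ are affine spaces. The target fibers over the simply connected variety $G/Q$, with fiber $Q/H^\circ Q_u$. Taking isotypic components gives the formula.

We must also recognize $Q$ and $HQ_u$ among the overgroups in 1.2(b). Parabolic overgroups are those with zero weight lattice. Conjugate $Q$ so that it contains the Borel subgroup opposite to $B$. For $H\subseteq H'\subseteq Q$, we claim that $Q_u\subseteq H'$ if and only if the spherical roots of $G/H'$ lie in the span of the roots of $L$ (compare [Lun01, §3.4]).

If $Q_u\subseteq H'$, the center of $L$ acts on $G\times^Q(Q/H')$ by $G$-automorphisms, and 1.1 gives the condition on roots. Conversely, assume that condition and let $\lambda$ be a central cocharacter of $L$. By 1.1, its action on the $L$-spherical fiber $Q/H'$ agrees with that of a one-parameter group of $G$-automorphisms. So it commutes there with $Q$. For general $\lambda$ the commutators with $Q$ generate $Q_u$, which therefore acts trivially. This proves the claim.

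Thus $HQ_u$ is the smallest overgroup in $Q$ satisfying the condition on roots. The datum of $\Omega_L$ is that of $G/HQ_u$ without the colors coming from $G/Q$.

(iii) By the Borel–Tits theorem, $H$ is reductive. Let $\epsilon=\operatorname{rk}G-\operatorname{rk}H$. Let $u'$ be the difference between the numbers of positive roots of $G$ and $H^\circ$. Then $d=2u'+\epsilon$, and $u'>0$ because $H\not\supseteq[G,G]$. By [BP02],
$$E(G/H^\circ)=q^{u'}\frac{\prod_i(q^{d_i}-1)}{\prod_j(q^{d'_j}-1)},$$
where $d_i$ and $d_j'$ are the degrees of the basic invariants of the two Weyl groups. This polynomial vanishes to order $\epsilon$ at $q=1$, and it satisfies
$$q^dE(G/H^\circ)(t^{-1})=(-1)^dq^{-u'}E(G/H^\circ).\tag{4}$$

We refine (4) by taking the action of $H/H^\circ$ into account. The variety $G/H^\circ$ retracts onto a totally real orbit, of real dimension $d$, of a maximal compact subgroup. Hence its cohomology is a Poincaré duality algebra with top degree $d$. The top group is spanned by the invariant algebraic volume form $\omega$.

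On the open $B$-orbit $P_u\times A$ of $G/H^\circ$, let $\omega_0$ be the product of the invariant volume forms of $P_u$ and of the torus $A$. It is a $B$-eigenvector of weight $\pm\kappa$. A $G$-automorphism commutes with $P_u$ and induces a translation of $A$, so it fixes $\omega_0$.

Since $\omega/\omega_0$ is an eigenfunction, we get $\kappa\in M^\circ$, and $H/H^\circ$ acts on $H^d(G/H^\circ)$ through $\pm\kappa$. This line is defined over $\mathbb Q$, so $2\kappa\in M$.

The cup product respects weights and the action of $H/H^\circ$. It follows that
$$q^de(\Omega)(t^{-1})=(-1)^dt^{b}[\kappa]\,e(\Omega)$$
for some integer $b$. Summing coefficients and comparing with (4) gives $b=-2u'$. Now (3) reads
$$\big((-1)^dq^{-u'}[\kappa]-(-1)^{\dim W_0}\big)e(\Omega)=\Phi .$$
The first factor is invertible because $u'>0$. Summing coefficients once more shows $m\in\{\epsilon,\epsilon+1\}$, so $u=u'$.

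Rule (ii) lowers the semisimple rank of $G$, and rule (iii) lowers the number of spherical roots. So the recursion terminates, and the last assertion follows by induction. ∎

**Definition 2.3.** Let $a\in\mathbb Z[\Pi(\Omega)]$ and $c_\sigma=\operatorname{codim}O_\sigma$. Put $g^a_0=a$. For $\tau\neq0$, let $g^a_\tau$ be the part of $t$-degree $<c_\tau$ of
$$e(O_\tau)^{-1}\operatorname{pr}_{O_\tau}\sum_{\sigma<\tau}q^{c_\sigma}g^a_\sigma(t^{-1})\,k_{\tau/\sigma},\tag{5}$$
where $k_{\tau/\sigma}$ is formed in $\mathscr F/\sigma$. The *$h$-polynomial* is
$$h(\mathscr F,a)=\sum_{\sigma\in\mathscr F}\big(g^a_\sigma\,e(O_\sigma)\big)_0 .$$
It is linear in $a$. When $a=[0]$ we write $g_\sigma$ and $h(\mathscr F)$.

**Proposition 2.4.** *The expression (5) is a Laurent polynomial in $q$. For $\psi\in\Pi(\Omega)$ and $\mathcal I=\mathcal I_{X(\mathscr F)}(L_\psi)$ we have*
$$\operatorname{cl}_\sigma\mathcal I=g_\sigma^{[\psi]},\qquad E(X(\mathscr F),\mathcal I)=h(\mathscr F,[\psi]).$$

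*Proof.* Write $j_\sigma$ for the inclusion of $O_\sigma$. In the Grothendieck group, $\mathcal I$ is the sum of the complexes $j_{\sigma!}j_\sigma^*\mathcal I$. Apply Verdier duality followed by complex conjugation of the coefficients. This operation fixes each $L_\varphi$ up to shift and twist, reverses weights, and exchanges $j_{\sigma!}$ with $j_{\sigma*}$. It sends $\mathcal I$ to $\mathcal I(d)[2d]$.

Put $\gamma_\sigma=\operatorname{cl}_\sigma\mathcal I$. Applying (2) to each $\bar O_\sigma$, we obtain
$$\gamma_\tau-q^{c_\tau}\gamma_\tau(t^{-1})=e(O_\tau)^{-1}\operatorname{pr}_{O_\tau}\sum_{\sigma<\tau}q^{c_\sigma}\gamma_\sigma(t^{-1})\,k_{\tau/\sigma}.$$
For $\tau\neq0$, the class $\gamma_\tau$ has $t$-degree $<c_\tau$ by 1.5. The second term on the left therefore involves only degrees $>c_\tau$. Induction gives $\gamma_\tau=g_\tau^{[\psi]}$, and only even powers of $t$ occur by Proposition 2.2. The last formula follows from (1) and additivity. ∎

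## 3. Poincaré polynomials in complexity one

Throughout this section $X$ is complete, normal, of complexity one and without dense orbit. We denote by $\pi:\tilde X\to X$ and $p:\tilde X\to Y$ the projections of the normalized graph.

### Local models

Let $\hat X$ be the normalization of $\tilde X$ in $\mathbb C(\tilde Y\times\Omega)$. It is proper over $\tilde Y$, and $\tilde X=\hat X/\Gamma$.

**Lemma 3.1.** *Let $z\in\mathbb C(\tilde Y)$ be a uniformizer at a point $\tilde y$. There is a unique normal $G\times\mathbb G_m$-embedding $Z$ of $\mathbb G_m\times\Omega$, proper over $\mathbb A^1$, with the following property. Over some Zariski neighborhood $U$ of $\tilde y$ on which $z$ is étale, the identity of $\mathbb C(\tilde Y\times\Omega)$ induces an isomorphism*
$$\hat X|_U\simeq U\times_{\mathbb A^1}Z .$$

*Proof.* We shrink $U$ as needed, and assume that $\tilde y$ is the only zero of $z$ in $U$. By Sumihiro's theorem, $\hat X$ is covered by finitely many $G$-stable open sets $X_i$, each locally closed in the projectivization of a $G$-module. Fix one of them, say $X_i\subseteq\mathbb P(V)$, and decompose $V=\bigoplus V_j$ into simple modules.

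The general points of $\tilde Y\times\{eH\}$ map into the projectivization of one $H$-eigenspace of $V$. Since $H$ is spherical, this eigenspace meets each $V_j$ in dimension at most one. So the rational map $\tilde Y\times\Omega\dashrightarrow\mathbb P(V)$ has the form
$$(y,xH)\mapsto\Big[\sum_j b_j(y)\,z(y)^{n_j}\,xv_j\Big],$$
where $v_j\in V_j$ and the $b_j$ are units on $U$. A $G$-automorphism of $U\times\mathbb P(V)$ removes the factors $b_j$. Then $X_i|_U$ is open in $U\times_{\mathbb A^1}\bar Z_i$, where $\bar Z_i\subseteq\mathbb A^1\times\mathbb P(V)$ is the closure of the $G\times\mathbb G_m$-orbit formed by the points $(s,[\sum s^{n_j}xv_j])$.

The graded pieces of the homogeneous coordinate ring of $\bar Z_i$ are free over $\mathbb C[s]$. They are multiplicity-free on the general fiber, hence also on the zero fiber. So every component of the zero fiber has a dense $B$-orbit. This fiber therefore has finitely many $G$-orbits, and each of them is $\mathbb G_m$-stable.

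Over $\mathbb G_m$, the variety $\bar Z_i$ is a product whose fiber has finitely many orbits. After shrinking $U$, it follows that $X_i|_U$ is the preimage of a $G\times\mathbb G_m$-stable open subset $Z_i\subseteq\bar Z_i$. This subset is normal by étale descent.

Glue the $Z_i$ along the open sets where the birational maps between them are isomorphisms. The formation of these open sets commutes with étale base change, so the result $Z$ pulls back to $\hat X|_U$. Separatedness, properness and uniqueness descend to the open set $z(U)$. They extend to $\mathbb A^1$ by $\mathbb G_m$-translation. ∎

**3.2.** We can now define the data of Theorem A.

*The general fiber.* By Lemma 3.1 there are a complete embedding $F$ of $\Omega$ and a finite set $R\subset Y$, containing the branch points, such that $\hat X=\tilde Y^\circ\times F$ over $Y^\circ=Y\smallsetminus R$. Here $\tilde Y^\circ$ is the preimage of $Y^\circ$. The group $\Gamma$ acts on $F$. It fixes the invariant valuations, so it preserves each orbit.

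Embed $\Gamma$ in a torus $T'$ of dimension $n$. Let $\mathscr F$ be the colored fan of the spherical $G\times T'$-variety $F'=(T'\times F)/\Gamma$. A character $\chi$ of $\Gamma$ defines a local system on $T'/\Gamma$, and hence a local system $L_\chi$ on $F'$. Since $\Gamma$ acts trivially on $H_c^*(T')$, Proposition 2.4 shows that the Poincaré polynomial of $IH^*(F)_\chi$ is
$$h_\chi=(q-1)^{-n}h(\mathscr F,[\chi]).$$

*The special fibers.* Let $y\in R$, let $\tilde y$ lie above it, and let $\Gamma_y$ be the inertia group. Choose $z$ to be a $\Gamma_y$-eigenvector. By uniqueness, $\Gamma_y$ acts on $Z$ compatibly with the isomorphism of Lemma 3.1. We let $\mathscr E_y$ be the colored fan of the spherical variety $Z/\Gamma_y$.

*The contracted cones.* The cones $\sigma\in\mathscr F$ also index the orbits of $F$, which we denote by $F_\sigma$. Their codimensions are the $c_\sigma$. Put
$$S_\sigma=(\tilde Y^\circ\times F_\sigma)/\Gamma\subseteq\tilde X .$$
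Let $\mathscr C$ be the set of $\sigma$ for which $\pi(S_\sigma)$ is a single orbit. Let $a^\sigma$ be the coefficient of $t^{c_\sigma-1}$ in $g_\sigma$, and set
$$\ell_\sigma=(q-1)^{-n}h(\mathscr F/\sigma,a^\sigma).$$
Note that $\ell_\sigma=0$ when $c_\sigma$ is even.

### The decomposition theorem for the contraction

**Proposition 3.3.** *We have $P_{\tilde X}(t)=P_X(t)+\sum_{\sigma\in\mathscr C}t^{c_\sigma+1}\ell_\sigma$.*

*Proof.* *Step 1: the supports.* The map $\nu=(\pi,p):\tilde X\to X\times Y$ is finite. Let $I\subset X$ be the set over which $\pi$ is not an isomorphism. By Zariski's main theorem the fibers over $I$ are curves, so they surject onto $Y$. Thus $I$ lies in the image of a general fiber $F$, and it is a finite union of orbits.

Let $O\subseteq I$ be an orbit, of codimension $c+1\ge2$. Since $\nu$ is finite, all orbits in $\pi^{-1}(O)$ have dimension $\dim O$. We may shrink $Y^\circ$ during this proof. Then
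$$\pi^{-1}(O)\cap p^{-1}(Y^\circ)=\bigsqcup_{\pi(S_\sigma)=O}S_\sigma ,$$
each of these $\sigma$ has $c_\sigma=c$, and the complement $J$ of this set in $\pi^{-1}(O)$ is finite over $O$.

The sheaf $\mathcal H^i\mathcal I_{\tilde X}$ vanishes on these $S_\sigma$ for $i\ge c$, and on $J$ for $i\ge c+1$. Hence $\mathcal H^i\pi_*\mathcal I_{\tilde X}$ vanishes on $O$ for $i>c+1$. So the self-dual complex $\pi_*\mathcal I_{\tilde X}[\dim X]$ is perverse. The decomposition theorem and equivariance give
$$\pi_*\mathcal I_{\tilde X}\simeq\mathcal I_X\oplus\bigoplus_{O\subseteq I}\mathcal I_{\bar O}(\mathcal L_O)[-\operatorname{codim}O],\tag{6}$$
where $\mathcal L_O=\mathcal H^{c+1}(\pi_*\mathcal I_{\tilde X})|_O$ is pure of weight $c+1$.

*Step 2: the local systems.* Put
$$\mathcal T_\sigma=\operatorname{gr}^W_{c-1}\mathcal H^{c-1}(\mathcal I_F)|_{F_\sigma}.$$
This local system is $G\times\Gamma$-equivariant. It descends to $S_\sigma$, and also to the orbit of $F'$ indexed by $\sigma$. On that orbit it is the only contribution to the term of degree $c-1$ in $g_\sigma$. It therefore vanishes for even $c$, and its class as a local system is $a^\sigma$.

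In the long exact sequence of the pair $(\pi^{-1}(O),J)$ over $O$, the contribution of $J$ has weights $\le c$. Taking the part of weight $c+1$ gives
$$\mathcal L_O=\bigoplus_{\pi(S_\sigma)=O}R^2(\pi|_{S_\sigma})_!\,\mathcal T_\sigma .$$

*Step 3: their cohomology.* After shrinking $Y^\circ$, the map $\nu:S_\sigma\to O\times Y^\circ$ is finite étale. The local system $\nu_*\mathcal T_\sigma$ has finite monodromy, so
$$\nu_*\mathcal T_\sigma=\bigoplus_{\mathcal M}\mathcal L_{\mathcal M}\boxtimes\mathcal M,$$
where $\mathcal M$ runs over simple local systems on $Y^\circ$. The group $H^2_c(Y^\circ,\mathcal M)$ vanishes unless $\mathcal M$ is trivial. So the summand of $\mathcal L_O$ indexed by $\sigma$ is $\mathcal L_{\rm triv}$.

Consider the graded local system on $Y^\circ$ with stalks $IH^*(\bar O;\nu_*\mathcal T_\sigma|_{O\times\{y\}})$. It equals $\bigoplus_{\mathcal M}IH^*(\bar O;\mathcal L_{\mathcal M})\otimes\mathcal M$. On the other hand, $(\tilde Y^\circ\times\bar F_\sigma)/\Gamma$ is finite over $\bar O\times Y^\circ$. So the same local system is the one attached to the $\Gamma$-module $IH^*(\bar F_\sigma;\mathcal T_\sigma)$. Taking monodromy invariants yields
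$$IH^*(\bar O;\mathcal L_{\rm triv})\simeq IH^*(\bar F_\sigma;\mathcal T_\sigma)^\Gamma .$$
By Proposition 2.4 applied to $(T'\times\bar F_\sigma)/\Gamma$, the right side has Poincaré polynomial $\ell_\sigma$. The result now follows from (6). ∎

### Calculation of the Betti numbers

**3.4. Proof of Theorem A.** We compute $E(\tilde X,\mathcal I_{\tilde X})$ by additivity. The part over $Y^\circ$ is $\sum_\chi E(Y^\circ,\chi)\,h_\chi$, where $\chi$ is viewed as a local system on $Y^\circ$. We have
$$E(Y^\circ,1)=q-2gt+1-r .$$
For $\chi\ne1$ only $H^1_c(Y^\circ,\chi)$ can be nonzero. It has dimension $2g-2+r$. Its weight-zero part comes from the $r-r_\chi$ punctures with trivial monodromy. Hence
$$E(Y^\circ,\chi)=-(2g-2+r_\chi)t-(r-r_\chi).$$

Let $y\in R$. By Lemma 3.1, the contribution of $p^{-1}(y)$ equals that of the zero fiber of $Z/\Gamma_y$. The complement of this fiber is $(\mathbb G_m\times F)/\Gamma_y$. By Proposition 2.4 the contribution is therefore
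$$h(\mathscr E_y)-(q-1)\sum_{\chi|_{\Gamma_y}=1}h_\chi .$$
A given $\chi$ occurs in the last sum for $r-r_\chi$ points $y$. Adding everything gives
$$P_{\tilde X}(-t)=\big((1-r)q-2gt+1\big)h_1+\sum_{\chi\neq1}\big((r_\chi-r)q-(2g-2+r_\chi)t\big)h_\chi+\sum_{y\in R}h(\mathscr E_y).$$
Together with Proposition 3.3, this is the formula for $P_X$.

Since $L_\chi$ is defined on all of $F'$, we have $g_\sigma^{[\chi]}=[\chi]g_\sigma$. By Proposition 2.2 and (5), the element $\sum_\sigma g_\sigma e(O_\sigma)$ is supported on classes of order at most two. The open orbit of $F'$ has connected fibers over $T'/\Gamma$, so $L_\chi$ has the same order as $\chi$. Thus $h_\chi=0$ unless $\chi^2=1$.

The correction terms in Proposition 3.3 are even, so $X$ and $\tilde X$ have the same odd intersection cohomology. Consider the natural maps
$$H_c^*(\tilde Y^\circ)\otimes IH^*(F)\to IH^*(\hat X)\to H^*(\tilde Y^\circ)\otimes IH^*(F).$$
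They exhibit $(H^1(\tilde Y)\otimes IH^{2j}(F))^\Gamma$ as a subquotient of $IH^{2j+1}(\tilde X)$. By the formula just proved, the two spaces have equal dimension. Finally, $IH^{2j}(F)$ has type $(j,j)$. Indeed, it is a summand of the cohomology of a smooth projective spherical resolution, on which a maximal torus has finitely many fixed points. ∎

**Example 3.5.** Let $G$ be a torus. Then $\Gamma$ can be taken trivial, all groups $\Pi$ vanish, and (5) is Stanley's recursion. Completing $\mathscr E_y$ by a trivial fiber at infinity adds $h_1$ to $h(\mathscr E_y)$. With this substitution, Theorem A becomes the main theorem of [AL18] when $\mathscr C=\emptyset$, and [ABL, Theorem C] in general.

**Example 3.6.** Let $f$ be a squarefree binary form of degree $2m$, and let
$$X=\{x_0x_2-x_1^2=f(s_0,s_1)\}\subset\mathbb P(m,m,m,1,1).$$
The group $\mathrm{SL}_2$ acts on $(x_0,x_1,x_2)$ by the adjoint representation. Here $Y=\mathbb P^1$ and $F=\mathbb P^1\times\mathbb P^1$. The group $\Gamma=\mathbb Z/2$ exchanges the two factors, and $r=r_\chi=2m$ for its nontrivial character $\chi$.

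We have $h_1=1+q+q^2$ and $h_\chi=q$. The local models are the smooth varieties $\{x_0x_2-x_1^2=sw^2\}\subset\mathbb A^1\times\mathbb P^3$, so $h(\mathscr E_y)=qh_1$. The diagonal of $F$ is contracted, with $c_\sigma=1$ and $\ell_\sigma=1+q$. Theorem A gives
$$P_X(t)=1+t^2+(2m-2)t^3+t^4+t^6,$$
although $X$ is rational.

## 4. The case of a dense orbit

**4.1.** Let $K=\mathbb C(X)$ have complexity one, with $K^B=\mathbb C(Y)$ and weight lattice $M$. A nonzero *$G$-valuation* $v$ is a positive rational multiple of the order along a $G$-stable prime divisor $D_v$ on some model of $K$. Every invariant divisorial valuation is of this form. We take both the model and $D_v$ smooth and projective. The valuation is *central* if it is trivial on $K^B$.

Choose eigenfunctions $f_m$ depending multiplicatively on $m\in M$. A $G$-valuation is determined by its restriction to $K^B$ and the form $m\mapsto v(f_m)$. We use the following theorem of Knop ([Kno93]; see also [Tim11, §§20–22]).

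*The central $G$-valuations form a cone*
$$\mathcal Z=\{v\in\operatorname{Hom}(M,\mathbb Q):\langle\gamma,v\rangle\le0\text{ for all }\gamma\in\Sigma\},$$
*where $\Sigma$ is linearly independent. For each $y\in Y$, the $G$-valuations restricting to $\operatorname{ord}_y$ form a translate $v_y+\mathcal Z$.*

Take $X$ smooth and projective. Let $\mathcal A=\bigoplus_n\mathcal A_n$ be the section ring of a very ample $G$-linearized line bundle. A $G$-valuation $v$ extends to $\mathcal A$ by taking orders of sections. For $a\in\mathcal A_n$, let the $a_i$ be highest weight vectors of a decomposition into simple modules of the $G$-module generated by $a$. Then
$$v(a)=\min_iv(a_i).\tag{7}$$

We call a smooth projective variety *even* if its odd cohomology vanishes.

**Lemma 4.2.** *Let $X$ be an even $G$-variety of complexity at most one. Then every smooth closed $G$-stable subvariety of $X$ is even. So is every smooth projective $G$-variety that is $G$-birational to $X$.*

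*Proof.* Let $T\subseteq B$ be a maximal torus. A $B$-orbit contains at most one $T$-fixed point. By Vinberg's theorem [Tim11, Theorem 5.7], every $B$-stable subvariety has $B$-orbits of codimension at most one. Hence $\dim X^T\le1$. By the Białynicki-Birula decomposition, $X$ is even if and only if all curves in $X^T$ are rational. This property passes to smooth closed $G$-stable subvarieties.

It follows that blowing up a smooth $G$-stable center preserves evenness. Any other smooth projective model is dominated by an iterated blow-up of this kind, and its cohomology injects into that of the blow-up. ∎

**Lemma 4.3.** *Let $v,v'\in\mathcal Z$ be nonzero, with $v'$ in the smallest face containing $v$. If $D_{v'}$ is even, then so is $D_v$.*

*Proof.* Let $\mathcal A=\bigoplus_\lambda\mathcal A_{(\lambda)}$ be the isotypic decomposition under $G\times\mathbb G_m$. By (7), a central valuation is constant on each $\mathcal A_{(\lambda)}\smallsetminus\{0\}$.

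Suppose $\mathcal A_{(\lambda)}\mathcal A_{(\mu)}$ has a component in $\mathcal A_{(\xi)}$. Then $\lambda+\mu-\xi$ lies in $M$ and is nonpositive on $\mathcal Z$. The ring $\operatorname{gr}_v\mathcal A$ is the module $\mathcal A$, with only those components of the product retained for which $v$ vanishes on $\lambda+\mu-\xi$. For these components $v'$ vanishes too. Thus
$$\operatorname{gr}_v\operatorname{gr}_{v'}\mathcal A=\operatorname{gr}_v\mathcal A .$$

Ratios of elements of $\operatorname{gr}_{v'}\mathcal A$ of the same degree $n$ form the function field $K'$ of the normal bundle $\mathcal N$ of $D_{v'}$. This field has complexity one, since highest weight vectors multiply in $\operatorname{gr}_{v'}\mathcal A$ as they do in $\mathcal A$. By the displayed equality, $v$ defines an invariant valuation of $K'$ with residue field $\mathbb C(D_v)$. It is divisorial, because the transcendence degree drops by one.

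The model $\mathbb P(\mathcal N\oplus\mathcal O)$ of $K'$ is even. So $D_v$ is even by Lemma 4.2. ∎

**Lemma 4.4.** *Suppose $X$ has a dense orbit. Then there is $\gamma\in\Sigma$ such that $D_v$ has a dense orbit for every nonzero $v\in\mathcal Z\cap\gamma^\perp$.*

*Proof.* Fix a nonconstant $z\in\mathbb C(Y)$. Assume first that $0\in v_y+\mathcal Z$ for infinitely many $y$. Let $w_y$ be the corresponding $G$-valuations. Any given eigenfunction has $w_y$-value zero for almost all $y$. By (7), the same holds for any given element of $K^\times$.

For $x\in G$ and almost all of these $y$, both $z-z(y)$ and $x\cdot z-z(y)$ have positive $w_y$-value. So their difference has positive value for infinitely many $y$, and it must be zero. Then $z$ is $G$-invariant, which contradicts the existence of a dense orbit. Consequently there is $\gamma\in\Sigma$ with $\langle\gamma,v_y\rangle<0$ for infinitely many $y$.

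Now let $v=\operatorname{ord}_{D_v}$ be central, and suppose $D_v$ has no dense orbit. Since $D_v$ has complexity one, the induced map $D_v\dashrightarrow Y$ is $G$-invariant, as in 1.4. For general $y$, let $C$ be a component of its fiber over $y$. This subvariety is $G$-stable.

At the generic point of $C$, an equation $s$ of $D_v$ and the function $z-z(y)$ are regular parameters of the ambient model. Each $f_m$ is a unit times $s^{\langle m,v\rangle}$ there. Blowing up $C$ thus gives a $G$-valuation that restricts to $\operatorname{ord}_y$ and has linear form $v$.

Hence $v\in v_y+\mathcal Z$ for almost all $y$. This gives $\langle\gamma,v\rangle\le\langle\gamma,v_y\rangle<0$ for some $y$, so $v\notin\gamma^\perp$. ∎

**4.5. Proof of Theorem B.** By the decomposition theorem, it suffices to treat a smooth projective equivariant resolution. So let $X$ be smooth and projective of dimension $d$. We may assume that the complement of the dense orbit $O$ is a simple normal crossing divisor $\bigcup D_i$. We argue by induction on $d$.

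Suppose that the valuation of $D_i$ is not central. A $B$-invariant rational function on $D_i$ is a ratio of two eigensections of the same weight and of large degree. These lift to eigensections on $X$, since $G$ is reductive. So the function is the residue of an element of $\mathbb C(Y)$, and is therefore constant. Thus $D_i$ is spherical, and hence even.

Next choose $\gamma$ as in Lemma 4.4. By induction, $D_{v'}$ is even for every nonzero $v'\in\mathcal Z\cap\gamma^\perp$. By Lemma 4.3, $D_v$ is then even whenever the smallest face of $\mathcal Z$ containing $v$ meets $\gamma^\perp$ nontrivially. Since $\Sigma$ is linearly independent, the only possible exception is the case where $\mathcal Z$ is strictly convex and $v$ spans its unique ray outside $\gamma^\perp$.

So all the $D_i$ are even, except possibly one, say $D_1$. By Lemma 4.2, all components of intersections of two or more $D_i$ are even. The polynomial $E(O)$ involves only even powers of $t$ [BP02]. Inclusion–exclusion now shows that $P_X$ and $P_{D_1}$ have the same odd part.

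By Poincaré duality, this odd part is symmetric about degree $d$ and also about degree $d-1$. A nonzero polynomial cannot have both symmetries. Hence $X$ is even. ∎
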